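\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Toric symplectic singular spaces: a Delzant theorem without the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact symplectic manifold containing a maximal
anticanonical divisor with as many components as a toric boundary is
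homeomorphic to a projective toric variety. No group action is assumed.
This is a symplectic version, in all dimensions, of Shokurov's
characterization of toric varieties. It extends to spaces with isolated,
locally toric singularities.
\end{abstract}
\maketitle

\section{Introduction}

A long-standing question in symplectic geometry asks what forces a compact
symplectic space to be an algebraic variety. Above dimension four the best
known answer is Delzant's \cite{D}: a completely integrable torus action does.
Burns, Guillemin and Lerman \cite{BGL} extended this answer to spaces with
isolated singularities, as a test case for Gromov's problem of defining
singular varieties in symplectic geometry \cite{Gro}. Both theorems start from
a global action of a torus. We have three motives for seeking a criterion that
does not.
\begin{enumerate}
\item A torus action is hard to exhibit on a space that one does not already
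understand. One would prefer hypotheses that can be checked by counting and by
linear algebra in cohomology.
\item Gromov's problem now has an answer for normal crossing divisors, due to
Tehrani, McLean and Zinger \cite{TMZ}. Their definition is soft, and it is
natural to ask whether such a divisor can nevertheless determine the manifold
that contains it.
\item Algebraic geometry has a criterion of this kind, proved with the minimal
model program. It is of interest to know how much of it is symplectic.
\end{enumerate}

\subsection*{How does one recognize a toric space?}

The algebraic criterion was conjectured by Shokurov \cite{Sh} and proved by
Brown, McKernan, Svaldi and Zong \cite{BMSZ}. For reduced divisors it reads as
follows.

\begin{theorem}[\cite{BMSZ}]\label{thm-alg}
Let $X$ be a proper complex variety of dimension $n$ and $D$ a reduced divisor
such that $(X,D)$ is log canonical and $-(K_X+D)$ is nef. Suppose that $D$ has
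$r$ components, spanning a space of dimension $\rho$ modulo algebraic
equivalence. Then $r\leq n+\rho$. If equality holds, then $X$ is toric and $D$
is its toric boundary.
\end{theorem}

The case of an anticanonical normal crossing divisor in a smooth projective
variety was treated earlier by Yao \cite{Y}, with ideas from mirror symmetry.
In real dimension four the symplectic counterpart belongs to the theory of
symplectic log Calabi--Yau divisors of Li and Mak \cite{LM} and of Li, Min and
Ning \cite{LMN}, which even produces the torus action. That theory rests on the
classification of rational and ruled symplectic four-manifolds, and nothing
comparable is available in higher dimensions.

In fact the word for word translation of Theorem~\ref{thm-alg} is false: in
Example~\ref{ex} the difference $r-n-\rho$ is arbitrarily large. We therefore
restrict attention to \emph{maximal} divisors, those in which every stratum
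contains a zero-dimensional stratum and the two-dimensional strata form a
connected graph. Toric boundaries are maximal. So is every anticanonical simple
normal crossing divisor in a projective manifold that has at least one
zero-dimensional stratum \cite[Theorem~4.40]{K}.

Our main result is Theorem~\ref{thm1}. For maximal symplectic divisors the
inequality $r\leq n+\rho$ holds in every dimension, with the symplectic class
included in the span. When it is an equality, the space is homeomorphic to a
projective toric variety. The homeomorphism matches the divisors, the symplectic
classes and the Chern classes, and the moment polytope is read off from
cohomology. The space may have isolated singularities modelled on the toric
cones of \cite{BGL}. We do not obtain a symplectomorphism; see
Remark~\ref{rm-last}.

The proof has three parts. Intersection numbers produce a polytope, and with it
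a toric model for a neighborhood of the graph. Holomorphic spheres found in
this model are then shown to sweep out the whole space, which makes every open
stratum a homotopy torus. Finally, the topological rigidity of tori yields the
homeomorphism, one stratum at a time. The first part is in the spirit of
\cite{GHK} and \cite{Y}. The second adapts the degree method of Eliashberg,
Floer and McDuff \cite{McD}, applied to universal covers as in \cite{BGZ}. The
closest earlier results in high dimensions are the uniqueness theorems for
aspherical fillings of the unit cotangent bundle of $T^n$ \cite{BGM,GKZ}. There
the whole boundary is standard. Here the components of the divisor are
themselves unknown symplectic manifolds, and we have only a neighborhood of a
graph of spheres to work with.

\section{Classification of maximal symplectic pairs with the largest number of
components}

This section contains the definitions, the main theorem and its proof. We first
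fix conventions. Throughout, $n\geq 2$, the circle is $\R/\Z$, and cohomology
has real coefficients. A torus $G$ has Lie algebra $\fg$ and integral lattice
$\Z_G$. Normals to the facets of a rational polyhedron in $\fg^*$ are primitive
and point inward. The polyhedron is \emph{unimodular} at a point if the normals
of the facets through that point are part of a basis of $\Z_G$.

For a rational polytope $\Delta\subset\fg^*$ we write $X_\Delta$ for the
associated projective toric variety and $\Phi:X_\Delta\to\Delta$ for its moment
map. Topologically $X_\Delta$ is obtained from $G\times\Delta$ by dividing, over
each point of $\Delta$, by the subtorus generated by the normals of the facets
through that point. Suppose that $\Delta=\{t_i\geq 0\}$ is unimodular, where the
linear parts of the affine functions $t_i$ are the normals. Then $X_\Delta$ is a
K\"ahler manifold, its homology is torsion free and generated by the preimages
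of the faces, and its symplectic class is $\sum_i t_i(x)[\Phi\inv\{t_i=0\}]$ for
any $x$. The area of the sphere over an edge is the lattice length of the edge.
See \cite{D,CLS}.

By a \emph{toric cone} we mean the symplectization of a compact connected
contact toric manifold of Reeb type, with its apex added \cite{BGL,L2}. Its
moment image is a strictly convex rational cone, unimodular away from the apex.
Its \emph{boundary divisor} is the preimage of the boundary of this cone.

Following \cite{TMZ}, a \emph{normal crossing divisor} in a symplectic manifold
is the union of a finite transverse collection $D_1,\dots,D_r$ of connected,
properly embedded submanifolds of codimension two, such that every intersection
$D_I=\bigcap_{i\in I}D_i$ is symplectic and its symplectic orientation is the
intersection orientation. By convention $D_\emptyset$ is the whole manifold.

\begin{definition}
A \emph{symplectic pair} $(X,\omega,D)$ of dimension $2n$ is a compact connected
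Hausdorff space $X$ with a finite set of singular points and a closed subset
$D$, subject to two conditions.
\begin{enumerate}
\item The complement $X_{reg}$ of the singular points is a $2n$-manifold with
symplectic form $\omega$, and $D\cap X_{reg}=D_1\cup\dots\cup D_r$ is a normal
crossing divisor.
\item A neighborhood of each singular point is identified with a neighborhood
of the apex of a toric cone. The identification is symplectic away from the
point and takes $D$ to the boundary divisor.
\end{enumerate}
The \emph{strata} are the singular points and the closures of the connected
components of the $D_I$. Strata of dimension $0$ are \emph{vertices}, and strata
of dimension $2$ are \emph{edges}. We let $\rho$ be the dimension of the span of
$[\omega],[D_1],\dots,[D_r]$ in $H^2(X_{reg})$.
\end{definition}

\begin{definition}
A symplectic pair is \emph{maximal} if every stratum contains a vertex and the
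union of the edges is connected. It is \emph{nef along edges} if every edge,
with its vertices removed, has nonnegative Euler characteristic.
\end{definition}

When $X$ is a manifold, the Euler characteristic in question for an edge $C$ is
$(c_1(X)-\sum[D_i])\cdot C$, by adjunction. So the second condition holds
whenever $D$ is anticanonical.

\begin{theorema}\label{thm1}
Let $(X,\omega,D)$ be a maximal symplectic pair of dimension $2n$ which is nef
along edges. Then $r\leq n+\rho$. If $r=n+\rho$, then the following hold.
\begin{enumerate}
\item The set
\[
\Delta=\Big\{t\in[0,\infty)^r \;\Big|\; \sum t_i[D_i]=[\omega]\Big\}
\]
is an $n$-dimensional polytope. For a suitable lattice it is rational, and
unimodular except possibly at vertices corresponding to singular points.
\item There is a homeomorphism $h:X\to X_\Delta$ which carries the closure of
$D_i$ onto the toric divisor $\Phi\inv\{t_i=0\}$ for every $i$.
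\item Over $X_{reg}$, the map $h$ pulls back the symplectic class and the Chern
classes of $X_\Delta$ to those of $X$.
\end{enumerate}
\end{theorema}

\begin{remark}
In particular, a maximal anticanonical divisor in a closed symplectic
$2n$-manifold $M$ has at most $n+b_2(M)$ components. If it has that many, then
$M$ is homeomorphic to a smooth projective toric variety. Nothing is assumed
about $\pi_1(M)$ or about the other Betti numbers.
\end{remark}

We turn to the proof. Until its last step we work with a pair $(M,\omega,D)$
without singular points, and we write $M^\circ=M\smallsetminus D$. We begin by
quoting two results. The first provides circle actions near the divisor.

\begin{theorem}[{\cite[Theorem~2.13]{TMZ}; see also \cite[Section~5]{McL}}]
\label{thm-reg}
The form $\omega$ can be deformed, through cohomologous symplectic forms for
which $D$ is a normal crossing divisor, so that the following holds for all
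small $\delta>0$. Each $D_i$ has a neighborhood $U_i$ identified with the disc
bundle $\{\mu_i<\delta\}$ of a Hermitian line bundle over $D_i$, where
$\mu_i=\pi|z|^2$ is the Hamiltonian of the rotation of the fibers. Fiberwise
multiplication in $U_i$ by scalars of modulus at most $1$ preserves
$U_i\cap U_j$ and $\mu_j$ for $j\neq i$, and commutes with fiberwise
multiplication in $U_j$.
\end{theorem}

Such a deformation affects neither the hypotheses nor the conclusions of
Theorem~\ref{thm1}, so we assume that it has been made. The second result is
classical for $k\leq1$, is contained in \cite[Section~11.5]{FQ} for $k=2$, and
in \cite[Essay~V]{KS} for $k\geq3$.

\begin{theorem}\label{thm-rigid}
A homotopy equivalence from a compact topological $2k$-manifold to
$T^k\times B^k$ which restricts to a homeomorphism of the boundaries is
homotopic, relative to the boundary, to a homeomorphism. Here $B^k$ is the
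closed ball.
\end{theorem}

Our first task is to find the polytope. Let
\[
R=\Big\{m\in\R^r\;\Big|\;\sum m_i[D_i]=0\Big\},\qquad
A=\Big\{t\in\R^r\;\Big|\;\sum t_i[D_i]=[\omega]\Big\}.
\]
Put $\fg=R^*$ and let $v_i\in\fg$ be the $i$th coordinate function, so that
\begin{equation}\label{eq-rel}
\sum_i\langle m,v_i\rangle[D_i]=0\quad\text{for all }m\in\fg^*.
\end{equation}
If $A$ is not empty we choose an origin and identify it with $\fg^*$. The
coordinate $t_i$ is then an affine function with linear part $v_i$. For a vertex
$p$ let $I(p)$ be the set of the $n$ indices $i$ with $p\in D_i$.

\begin{lemma}\label{lem-polytope}
If $(M,\omega,D)$ is maximal and nef along edges, then $r\leq n+\rho$. Suppose
that equality holds. Then the $v_i$ generate a lattice $\Z_G$ in the
$n$-dimensional space $\fg$, and $\Delta$ is a unimodular polytope whose facets
$F_i=\{t_i=0\}$ are distinct and have normals $v_i$. Each $D_I$ is connected,
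and is nonempty exactly when $F_I=\bigcap_{i\in I}F_i$ is. Each edge of $M$ is a
sphere whose area is the lattice length of the corresponding edge of $\Delta$.
\end{lemma}

\begin{proof}
An edge $C\subset D_I$, where $|I|=n-1$, has a vertex, so it is a sphere with
one or two vertices. Put $b_i=D_i\cdot C$ for $i\in I$. Suppose $C$ has two
vertices $p,p'$, with $I(p)=I\cup\{j\}$ and $I(p')=I\cup\{j'\}$. Evaluating
(\ref{eq-rel}) on $C$ gives
\begin{equation}\label{eq-edge}
v_j+v_{j'}+\sum_{i\in I}b_iv_i=0.
\end{equation}
Thus the group generated by the $v_i$ with $i\in I(p)$ does not change when $p$
is replaced by $p'$. By maximality it does not depend on $p$, and it contains
every $v_i$. Since the $v_i$ span $\fg$, we get
\[
r-\rho\leq\dim\fg\leq n.
\]

Suppose now that $r-\rho=n$. Then $[\omega]$ lies in the span of the $[D_i]$, so
$A\neq\emptyset$. Also, for every vertex $p$ the $v_i$ with $i\in I(p)$ form a
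basis of $\fg$ and of the lattice $\Z_G$. An edge with only one vertex would
give the relation (\ref{eq-edge}) without the term $v_{j'}$, which is
impossible. So all edges have two vertices.

Let $\sigma_p$ be the cone generated by the $v_i$ with $i\in I(p)$, and let
$x_p\in A$ be the point where the corresponding $t_i$ vanish. By
(\ref{eq-edge}), the cones $\sigma_p$ and $\sigma_{p'}$ lie on opposite sides of
a common facet. Evaluating $[\omega]=\sum t_i(x_{p'})[D_i]$ on $C$ gives
\begin{equation}\label{eq-length}
\langle x_{p'}-x_p,v_i\rangle=0\quad(i\in I),\qquad
\langle x_{p'}-x_p,v_j\rangle=\omega(C)>0.
\end{equation}
Glue disjoint copies of the cones $\sigma_p$ along these facets, one gluing for
each edge. We obtain a connected space $K$ with a proper map $f:K\to\fg$, which
is a local homeomorphism away from the faces of codimension at least two.

We claim that $f$ is also a local homeomorphism along the open faces of
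codimension two. The cones around such a face correspond to the vertices of a
cycle of edges $C_1,\dots,C_l$ in a four-dimensional stratum $S\subset D_I$.
Each $C_a$ is a component of $S\cap D_j$ for some $j\notin I$. Let $w_a$ be the
image of $v_j$ in the plane $\fg/\operatorname{span}(v_i:i\in I)$. Then
(\ref{eq-edge}) becomes
\begin{equation}\label{eq-plane}
w_{a-1}+w_{a+1}+(C_a\cdot C_a)\,w_a=0,
\end{equation}
with intersection numbers taken in $S$. So the $w_a$ turn monotonically around
the origin, say $d$ times, and we have to show that $d=1$.

For a generic linear function $m$ on the plane, the indices $a$ with $m(w_a)>0$
form $d$ arcs of the cycle, no two of them adjacent. To each arc $\alpha$ attach
the class $Z_\alpha=\sum_{a\in\alpha}m(w_a)[C_a]$. By (\ref{eq-plane}),
$Z_\alpha\cdot C_a$ is zero for $a$ in the interior of $\alpha$ and positive at
its ends. Hence the $Z_\alpha$ have positive squares. They are mutually
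orthogonal, so $b^+(S)\geq d$. On the other hand, the formula
$[\omega]=\sum t_i(x_p)[D_i]$ for a vertex $p\in S$ shows that $[\omega|_S]$ is a
linear combination of the edges in $S$. By adjunction, $c_1(S)$ and the sum of
all these edges have the same value on each of them. Therefore
\[
c_1(S)\cdot[\omega|_S]=\sum_{C\subset S}\omega(C)>0.
\]
A closed symplectic four-manifold with $b^+>1$ has $c_1\cdot[\omega]\leq0$, by a
theorem of Taubes \cite{T}. So $d=1$, and the claim follows.

Let $B\subset\fg$ be the image of the faces of codimension at least three. Then
$\fg\smallsetminus B$ is simply connected, its preimage is connected, and over
it $f$ is a proper local homeomorphism, hence a homeomorphism. Thus the cones
$\sigma_p$ cover $\fg$ and have disjoint interiors.

Join a generic point $y\in\sigma_p$ to a generic point of another cone
$\sigma_q$ by a segment. It passes through cones
$\sigma_{p_0},\dots,\sigma_{p_s}$, where consecutive vertices are joined by an
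edge. By (\ref{eq-length}), the linear function $x_{p_{k+1}}-x_{p_k}$ is
positive on the side of the $k$th wall that contains $y$. Summing, we find
$\langle x_q-x_p,y\rangle>0$. Hence the $x_p$ are distinct vertices of their
convex hull, and the $\sigma_p$ are its normal cones. The hull is therefore
$\Delta$, it is unimodular, and its graph of edges is that of $M$.

At each of its vertices $x_p$, a facet of $\Delta$ is labelled by an index in
$I(p)$. The label does not change along the edges of the facet, and the graph of
a polytope is connected. So the $F_i$ are distinct, and the vertices of $F_I$
are the $x_p$ with $p\in D_I$. These $p$ are connected by edges inside $D_I$,
and every component of $D_I$ contains one of them. This proves the assertions
about $D_I$. The assertion about areas is (\ref{eq-length}).
\end{proof}

From now on we assume that $(M,\omega,D)$ satisfies the hypotheses of
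Lemma~\ref{lem-polytope} with $r=n+\rho$, and we put $G=\fg/\Z_G$. We identify
the circle generated by $\mu_i$ with the subgroup of $G$ generated by $v_i$.
Thus the subtorus $G_I$ generated by the $v_i$ with $i\in I$ acts near $D_I$.
Next we show that all of $G$ acts near the edges.

\begin{lemma}\label{lem-model}
For small $\delta$ there are an open neighborhood $W$ of the union of the edges
in $\Delta$ and a symplectic embedding $\phi:\Phi\inv(W)\to M$ with the
following property. For each $i$ the set $\phi\inv(U_i)$ is
$\{t_i\circ\Phi<\delta\}$, and on it $\mu_i\circ\phi=t_i\circ\Phi$.
\end{lemma}

\begin{proof}
Near each fixed point of $X_\Delta$, define $\phi$ by the equivariant Darboux
theorem. Let $C=D_I$ be an edge and $C'$ the corresponding sphere in $X_\Delta$.
They have the same area, so the maps already defined near the poles extend to a
symplectomorphism $C'\to C$. The action of $G_I$ splits both normal bundles into
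line bundles indexed by $I$. In both cases the degrees are the coefficients
$b_i$ of (\ref{eq-edge}). So the isomorphism of normal bundles given near the
poles extends equivariantly over $C'$. The relative, equivariant form of the
symplectic neighborhood theorem now extends $\phi$ to a $G_I$-equivariant
symplectic embedding of a neighborhood of $C'$, without changing it near the
poles.

Together these maps form a local symplectomorphism which is injective on the
union of the spheres $C'$, and hence on a neighborhood of that union. Choose $W$
so that $\Phi\inv(\overline W)$ lies in a sufficiently small such neighborhood.
By equivariance, $\phi\inv(D_i)=\{t_i\circ\Phi=0\}$ and the two Hamiltonians
agree near this set. It remains to decrease $\delta$.
\end{proof}

We will modify $M$ by symplectic cuts \cite{L1}. If $D_i\cap D_j\neq\emptyset$
and $\eps$ is small, the cut $\{\mu_i+\mu_j\geq\eps\}$ is the blow-up of $M$
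along $D_i\cap D_j$. We add the exceptional divisor to $D$ and give it the
Hamiltonian $\mu_i+\mu_j-\eps$. The exceptional class is subtracted once from
$[D_i]$ and from $[D_j]$, and $\eps$ times from $[\omega]$. Hence the new pair
satisfies the conclusions of Lemma~\ref{lem-polytope} with the polytope
$\Delta\cap\{t_i+t_j\geq\eps\}$, whose normal fan is the star subdivision of the
old one at $v_i+v_j$. The components of the new divisor still carry commuting
circle actions, and $\phi$ descends to the cut spaces. So the operation can be
repeated.

The complement of the new divisor is
$M^\circ\smallsetminus\{\mu_i+\mu_j\leq\eps\}$, and its inclusion in $M^\circ$
is a homotopy equivalence. To see this, flow along a vector field $Y$ defined
near $D_i\cap D_j$, tangent to all components of $D$, with
$Y(\mu_i+\mu_j)=\mu_i+\mu_j$. Such fields exist in equivariant Darboux charts
and can be patched by a partition of unity.

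The following observation of De Concini and Procesi \cite{DP} tells us where to
cut.

\begin{lemma}\label{lem-subdivide}
Given a unimodular fan and finitely many integral linear functions, there is a
sequence of star subdivisions of two-dimensional cones after which none of the
functions takes both signs on any cone.
\end{lemma}

\begin{proof}
It is enough to treat one function $m$. Call a two-dimensional cone with
generators $v,w$ bad if $m(v)>0>m(w)$, and call $m(v)-m(w)$ its size. Subdivide
a bad cone of largest size at $v+w$. Suppose that a new cone with generators
$v+w$ and $z$ is bad, say $m(v+w)>0>m(z)$. Then $v$ and $z$ generated a bad cone
of strictly larger size. The other choice of signs is symmetric. So the number
of bad cones of largest size drops, and the process ends.
\end{proof}

We come to the heart of the argument. For a vertex $p$ and small $\eps>0$ let
\[
T_p=\{\mu_i=\eps\text{ for all }i\in I(p)\}.
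\]
This is a free orbit of $G$ near $p$. The space $R$ is the kernel of
$\R^r=H^2(M,M^\circ)\to H^2(M)$, so it is the image of $H^1(M^\circ)$. A linear
section $R\to H^1(M^\circ)$ gives a homomorphism
\[
\lambda:\pi_1(M^\circ)\to\fg
\]
which sends the meridian of $D_i$ to $v_i$. It maps $\pi_1(T_p)$ isomorphically
onto $\Z_G$.

\begin{lemma}\label{lem-torus}
The inclusion $T_p\hookrightarrow M^\circ$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
\emph{Step 1: a ruling of the toric model.}
Let $u=\sum_{i\in I(p)}v_i$, a primitive vector in the interior of $\sigma_p$.
The normal cones of $\Delta$ of dimension at most $n-2$ project into finitely
many rational hyperplanes of $\fg/\R u$. By Lemma~\ref{lem-subdivide}, some
unimodular cone of full dimension in $\fg/\R u$ has interior disjoint from these
hyperplanes. Let $m_1,\dots,m_{n-1}\in\fg^*$ be the basis of the annihilator of
$u$ dual to its generators. Then
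\begin{equation}\label{eq-orthant}
\begin{gathered}
\text{if $\langle m_k,y\rangle>0$ for all $k$, the face of $\Delta$}\\
\text{on which $y$ is minimal is a vertex or an edge.}
\end{gathered}
\end{equation}

Use Lemma~\ref{lem-subdivide} again to cut $M$ and $\Delta$ until no $m_k$ takes
both signs on a normal cone. Call the results $M'$ and $\Delta'$. For the rest
of this proof $\omega$, $D$, $D_i$, $v_i$, $\Phi$ and $\phi$ refer to the cut
spaces, and $N=M'\smallsetminus D$. Every $m_k$ vanishes on the smallest cone
containing $u$, and likewise for $-u$. So $u$ and $-u$ are among the $v_i$. Let
$E_+$ and $E_-$ be the corresponding divisors; they are disjoint. Put
\[
Z_k^{\pm}=\bigcup_{\pm\langle m_k,v_i\rangle>0}D_i .
\]
Then $Z_k^+\cap Z_k^-=\emptyset$, and every component of $D$ other than $E_\pm$
lies in some $Z_k^\pm$.

On the toric variety $X_{\Delta'}$ the character $m_k$ is a meromorphic function
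whose zeros and poles are disjoint. So these characters define a holomorphic map
\[
\pi:X_{\Delta'}\to(\C P^1)^{n-1}.
\]
Over $(\C^*)^{n-1}$ it is a trivial $\C P^1$-bundle, and the divisors of $\pm u$
are sections. The fiber $\pi\inv(0)$ is the union of the preimages of those
faces $F_I$ for which $y=\sum_{i\in I}v_i$ has $\langle m_k,y\rangle>0$ for all
$k$. Such a face is the set where $y$ is minimal on $\Delta'$. As the cuts
shrink, $\Delta'$ converges to $\Delta$. So by (\ref{eq-orthant}) we may assume
that all these faces lie in $W$. Similarly, we may assume that the facet with
normal $u$ lies in a convex open neighborhood $W_p\subset W$ of $x_p$ in
$\Delta$.

We now use $\phi$ to regard $\Phi\inv(W)$ as an open subset of $M'$. Since the
sets $D_I$ are connected, $E_+\subset\Phi\inv(W_p)$ and
\begin{equation}\label{eq-fiber}
Z_1^+\cap\dots\cap Z_{n-1}^+=\pi\inv(0).
\end{equation}
Choose an open polydisc $U$ about $0$ with
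$\pi\inv(\overline U)\subset\Phi\inv(W)$. Let $\beta\in H_2(M';\Z)$ be the class
of a fiber over $U\cap(\C^*)^{n-1}$. Then $c_1(\beta)=2$,
$\beta\cdot E_\pm=1$, and $\beta\cdot D_i=0$ for all other components.

\smallskip
\emph{Step 2: the moduli space.}
There is an $\omega$-compatible almost complex structure $J$ on $M'$ which makes
every $D_i$ holomorphic and is the toric one on $\pi\inv(\overline U)$. Indeed,
near a point lying on exactly the $D_i$ with $i\in I$, any $G_I$-invariant
compatible structure makes these $D_i$ holomorphic. Patch the associated metrics
and the toric metric by a partition of unity. For the resulting metric, each
$TD_i$ is still perpendicular to its symplectic orthogonal. Polar decomposition
then gives $J$.

We will use positivity of intersections \cite[Proposition~7.1]{CM}: a
$J$-holomorphic sphere not contained in $D_i$ meets it in finitely many points,
each of positive multiplicity.

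Let $\cM$ be the moduli space of $J$-holomorphic spheres in the class $\beta$
with one marked point, which is mapped to $N$. Such a sphere meets each of
$E_\pm$ once, transversally, and meets $D$ nowhere else. In particular it is
simple, and it has a unique parametrization $f:\C P^1\to M'$ with
$f(0)\in E_+$, $f(\infty)\in E_-$ and marked point $1$. Thus
$f(\C^*)\subset N$.

If $f$ stays in $\pi\inv(\overline U)$, then $\pi\circ f$ is constant. So $f$ is
a fiber with trivial normal bundle, and is regular. Every other $f$ passes
through the open set $N\smallsetminus\pi\inv(\overline U)$, and all of these are
regular after a generic perturbation of $J$ on that set
\cite[Chapter~3]{MS}. Then $\cM$ is an oriented manifold of dimension
$2n+2c_1(\beta)-4=2n$, with an evaluation map
\[
\ev:\cM\to N,\qquad \ev(f)=f(1).
\]

\smallskip
\emph{Step 3: the evaluation map is proper.}
By (\ref{eq-rel}) the class
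\[
H_k=\sum_{\langle m_k,v_i\rangle>0}\langle m_k,v_i\rangle[D_i]
=\sum_{\langle m_k,v_i\rangle<0}|\langle m_k,v_i\rangle|\,[D_i]
\]
has two effective representatives, with disjoint supports $Z_k^+$ and $Z_k^-$. A
holomorphic sphere cannot be contained in both, so $H_k$ is nonnegative on every
holomorphic sphere, including those inside $D$. Since $H_k\cdot\beta=0$, the
class $H_k$ vanishes on each component of a genus zero stable map in the class
$\beta$. Each component is therefore contained in $Z_k^+$ or disjoint from it,
and likewise for $Z_k^-$. By connectedness,
\begin{equation}\label{eq-alt}
\begin{gathered}
\text{for each $k$ and each sign, a stable map in the class $\beta$}\\
\text{is either contained in $Z_k^\pm$ or disjoint from it.}
\end{gathered}
\end{equation}

Take a sequence in $\cM$ whose image converges in $N$, and pass to a Gromov
limit \cite[Chapter~5]{MS}. The limit meets $N$, so by (\ref{eq-alt}) it misses
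all the $Z_k^\pm$. Let $C$ be a nonconstant component. Then $D_i\cdot C=0$ for
all $D_i$ other than $E_\pm$, and (\ref{eq-rel}) gives $E_+\cdot C=E_-\cdot C$.
This number is nonnegative because $C$ cannot lie in both $E_+$ and $E_-$. It is
not zero because $\omega(C)>0$ and $[\omega]$ is a combination of the $[D_i]$.
As $E_+\cdot\beta=1$, there is only one nonconstant component. With a single
marked point, stability then excludes constant components. So the limit lies in
$\cM$.

\smallskip
\emph{Step 4: its degree is $\pm1$.}
By (\ref{eq-fiber}) and (\ref{eq-alt}), a stable map in the class $\beta$ which
meets $\pi\inv(0)$ is contained in $\pi\inv(0)$. By Gromov compactness, there is
a neighborhood $O$ of $\pi\inv(0)$ such that every sphere in $\cM$ meeting $O$
lies in $\pi\inv(U)$, and so is a fiber. Taking $O\subset\pi\inv(U)$, we see
that each point of the nonempty open set $O\cap N$ has exactly one preimage
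under $\ev$. Choose a regular value there, and let $\cM_0$ be the component of
$\cM$ containing its preimage. Then $\ev:\cM_0\to N$ is proper of degree $\pm1$.

\smallskip
\emph{Step 5: conclusion.}
The set $V=N\cap\Phi\inv(W_p)$ is the product of $G$ with a convex open set. For
$f\in\cM_0$ we have $f(0)\in E_+\subset\Phi\inv(W_p)$, so $f(s)\in V$ for all
small $s>0$. A partition of unity gives a continuous function
$\tau:\cM_0\to(0,1)$ with $f(\tau(f))\in V$. Sliding the marked point from $1$
to $\tau(f)$ is a homotopy, within $N$, from $\ev$ to a map into $V$.

A proper map of degree $\pm1$ between connected oriented manifolds is onto on
fundamental groups and on integral homology. So $\pi_1(V)\to\pi_1(N)$ is onto.
It is injective because its composition with $\lambda$ is. Hence the preimage
$\widetilde V$ of $V$ in the universal cover $\widetilde N$ is contractible. The
pullback of $\ev$ to $\widetilde N$ is again proper of degree $\pm1$, and is
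homotopic to a map into $\widetilde V$. Therefore $\widetilde N$ is acyclic, and
so contractible. Thus $V\hookrightarrow N$ is a homotopy equivalence. So is
$N\hookrightarrow M^\circ$, and $T_p$ is isotopic in $M^\circ$ to the orbits in
$V$.
\end{proof}

\begin{remark}\label{rm-strata}
Lemma~\ref{lem-torus} applies to every stratum $D_I$ of dimension $2k\geq4$,
with the divisor cut out by the $D_j$, $j\notin I$. Indeed, this pair is maximal
and nef along edges by Lemma~\ref{lem-polytope}. The relations (\ref{eq-rel})
with $\langle m,v_i\rangle=0$ for $i\in I$ restrict to $k$ independent relations
among its components. The formula $[\omega]=\sum t_j(x_p)[D_j]$ for a vertex
$p\in D_I$ puts its symplectic class in their span. For $k\leq1$ the conclusion
of the lemma is obvious.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose first that $X=M$ has no singular points. The inequality and part (1) are
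contained in Lemma~\ref{lem-polytope}. To construct $h$, fix a small
$\eps<\delta$ and let
\[
P=M\smallsetminus\bigcup_i\{\mu_i<\eps\},\qquad
P_I=\{x\in P\mid\mu_i(x)=\eps\text{ for }i\in I\}.
\]
By Theorem~\ref{thm-reg}, $P=P_\emptyset$ is a compact manifold with corners.
Its faces are the nonempty $P_I$, and $\partial P_I$ is the union of the $P_{I'}$
with $I'\supsetneq I$. Each $P_I$ is a principal $G_I$-bundle over
\[
S_I=D_I\smallsetminus\bigcup_{j\notin I}\{\mu_j<\eps\},
\]
which is a deformation retract of $D_I\smallsetminus\bigcup_{j\notin I}D_j$.
Contract the fibers of each $U_i$ radially, so that $\{\mu_i=\eps\}$ goes to the
zero section. These contractions commute, and they identify $M$ with the
quotient of $P$ in which the $G_I$-orbits in $P_I$ are collapsed, for all $I$.
It is therefore enough to find a homeomorphism
\[
(\theta,\psi):P\to G\times\Delta
\]
which maps each $P_I$ onto $G\times F_I$, equivariantly for $G_I$.

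By Lemma~\ref{lem-torus} there is a homotopy equivalence $\theta:P\to G$ which
induces $\lambda$. By Remark~\ref{rm-strata}, for a vertex $p\in D_I$ the
inclusion $T_p\hookrightarrow P_I$ is a map of principal $G_I$-bundles covering
a homotopy equivalence. So it is a homotopy equivalence, and hence so is
$\theta|_{P_I}$. We now deform $\theta$ and define $\psi$ on the faces, in order
of increasing dimension. Assume that $(\theta,\psi)$ is as required on all
proper faces of $P_I$.

We first make $\theta$ equivariant on $P_I$. Since $\lambda$ sends the meridian
of $D_i$ to $v_i$, there is a unique continuous map $\xi:G_I\times P_I\to\fg$
with
\[
\theta(gx)=g\,\theta(x)\exp\xi(g,x),\qquad \xi(1,x)=0.
\]
It satisfies $\xi(g'g,x)=\xi(g',gx)+\xi(g,x)$ and vanishes for
$x\in\partial P_I$. Its average $\eta(x)=\int_{G_I}\xi(g',x)\,dg'$ therefore
satisfies $\eta(x)=\eta(gx)+\xi(g,x)$. Hence $\theta\exp\eta$ is equivariant,
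and it is homotopic to $\theta$ relative to $\partial P_I$. Replace
$\theta|_{P_I}$ by this map.

Since $F_I$ is convex, $\psi$ extends to a $G_I$-invariant map $P_I\to F_I$. Now
$(\theta,\psi)$ is a map of principal $G_I$-bundles covering a map
\[
S_I\to (G/G_I)\times F_I .
\]
This map is a homotopy equivalence, and a homeomorphism of the boundaries. By
Theorem~\ref{thm-rigid} it is homotopic, relative to the boundary, to a
homeomorphism. Lift the homotopy to one of bundle maps, stationary over the
boundary. Finally, extend the deformation of $\theta|_{P_I}$ to $P$, keeping
$\theta$ fixed on the faces already treated. This completes the inductive step.
The last step, $I=\emptyset$, proves (2).

\subsection*{Characteristic classes}

By equivariance, $h$ takes meridians to meridians and preserves their
orientations. So it pulls back the class of the $i$th toric divisor to $[D_i]$.
It therefore pulls back the symplectic class of $X_\Delta$ to
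$\sum t_i(x)[D_i]=[\omega]$.

Consider $\gamma=c(M)\prod_i(1+[D_i])\inv$. Its restriction to a stratum $D_I$
is
\[
c(D_I)\prod_{j\notin I}\Big(1-\frac{[D_j]}{1+[D_j]}\Big).
\]
Expanding the product and using adjunction, we get
\[
\int_{D_I}\gamma=\sum_{I'\supset I}(-1)^{|I'|-|I|}\chi(D_{I'})
=\chi\Big(D_I\smallsetminus\bigcup_{j\notin I}D_j\Big).
\]
This vanishes when $\dim D_I>0$, by Remark~\ref{rm-strata}. By (2) the strata
generate the homology of $M$, so $\gamma=1$. Thus $c(M)=\prod(1+[D_i])$. The
same formula holds on $X_\Delta$, which proves (3).

\subsection*{Singular points}

Now let $X$ be arbitrary. At a singular point $z$ let $C_z$ be the moment cone
of the local model. By projective toric resolution of singularities
\cite[Section~11.1]{CLS}, finitely many cuts remove a small neighborhood of the
apex of $C_z$ and leave a unimodular polyhedron $Q_z$. The corresponding
symplectic cuts turn $X$ into a closed symplectic manifold $M$. Let
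$E_z\subset M$ be the preimage of the new facets of $Q_z$, let $E=\bigcup E_z$,
and let $e$ be the total number of new facets. Adding $E$ to $D$ makes $M$ a
symplectic pair with $r+e$ components.

The new strata are compact toric manifolds. Every face of $Q_z$ has a vertex,
and the bounded edges of $Q_z$ form a connected graph. So the new pair is
maximal and nef along edges. Stretching along the rays of the cones gives a
quotient map $M\to X$ which collapses each $E_z$ to $z$. It restricts to a
homeomorphism $M\smallsetminus E\to X_{reg}$ that respects the $D_i$ and is
homotopic to the natural symplectic inclusion. The kernel of
$H^2(M)\to H^2(M\smallsetminus E)$ is spanned by the $e$ new components. Hence
the number $\rho_M$ of the new pair is at most $\rho+e$, and
\[
r-\rho\leq(r+e)-\rho_M\leq n.
\]

If $r=n+\rho$, then equality holds for $M$ too. We obtain a unimodular polytope
$\Delta_M$ and a homeomorphism $M\to X_{\Delta_M}$. Equations (\ref{eq-edge})
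and (\ref{eq-length}) determine the normals and the points $x_p$ at all vertices
$p\in E_z$ from those at any one of them. The same equations hold for $Q_z$. So
an integral affine isomorphism identifies a neighborhood of the new facets in
$Q_z$ with a neighborhood of the corresponding facets in $\Delta_M$. In
particular, the cones $\sigma_p$ with $p\in E_z$ fill out the dual cone
$\sigma_z$ of $C_z$. Let $x_z$ be the point corresponding to the apex of $C_z$.

For each $z$, replace these cones by $\sigma_z$ and their points $x_p$ by $x_z$.
This lengthens the remaining edges without changing their directions, so the
signs in (\ref{eq-length}) persist across the remaining walls. The segment
argument of Lemma~\ref{lem-polytope} now shows that the new points are the
vertices of a polytope $\Delta$ whose normal cones are the new cones. It is cut
out by the $r$ original inequalities $t_i\geq0$, and it is isomorphic to $C_z$
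near $x_z$.

Forgetting the $e$ new coordinates maps the affine space $A$ of $M$ to the space
of solutions of $\sum t_i[D_i]=[\omega]$ on $X_{reg}$. This map is onto by the
description of the kernel above, and one-to-one because $\Delta$ is bounded.
This proves (1). Finally, $X_\Delta$ is obtained from $X_{\Delta_M}$ by
collapsing the images of the sets $E_z$, exactly as $X$ is obtained from $M$. So
the homeomorphism descends to $h:X\to X_\Delta$. Parts (2) and (3) follow by
restricting the corresponding statements for $M$ to $M\smallsetminus E$.
\end{proof}

The converse of Theorem~\ref{thm1} is immediate. If $\Delta$ is a rational
polytope which is unimodular away from its vertices, then $X_\Delta$ with its
toric boundary is a maximal symplectic pair, nef along edges, with $r=n+\rho$.
On the other hand, maximality cannot simply be dropped from the theorem.

\begin{example}\label{ex}
Let $\Sigma$ be a compact Shimura curve of genus $g$ which carries a universal
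family of abelian surfaces with quaternionic multiplication. The Hodge bundle of
this family has degree $2g-2$. Let $M\to\Sigma$ be the fiber product of the
family with itself. It is a flat bundle with fiber $T^8$, and a polarization
gives a closed two-form $\eta$ on $M$ which is K\"ahler on the fibers and has
horizontal kernel. Give $M$ the symplectic form $\omega_\Sigma-\eta$. The minus
sign reverses the first Chern class of the vertical tangent bundle. So, if $F$
is a fiber,
\[
c_1(M)=\big((2-2g)+(4g-4)\big)[F]=(2g-2)[F].
\]
Thus $2g-2$ distinct fibers form a smooth anticanonical divisor, with $n=5$ and
$\rho=2$. Passing to covers of $\Sigma$ makes $r-n-\rho$ as large as we like.
\end{example}

\begin{remark}\label{rm-last}
Let $X$ be a manifold as in Theorem~\ref{thm1}, with $r=n+\rho$ and $n\geq3$.
Since $H^3(X_\Delta;\Z/2)=0$, the manifolds $X$ and $X_\Delta$ are PL
homeomorphic, and for $n=3$ they are diffeomorphic \cite{KS}. We do not know
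whether they are symplectomorphic. The hypotheses of the theorem survive when a
small ball in $X\smallsetminus D$ is replaced by any Liouville filling of the
standard contact sphere. So an answer has to confront the symplectic
classification of these fillings, which \cite{McD} determines only up to
diffeomorphism.
\end{remark}

\end{document}
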